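# The exact exponential decay rate of the photon number in the Pauli–Fierz ground state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hiroshima proved that the photon number $N$ has finite moments of all orders in the ground state $\psi$ of the spinless one-electron Pauli–Fierz model without infrared cutoff. He left open whether $\psi\in D(e^{\beta N})$ for some $\beta>0$. We prove this for any number of electrons, with or without spin, at every value of the charge. In Hiroshima's model we also find the exact rate: the probability of at least $n$ photons is $\theta^{n+o(n)}$. The number $\theta\in(0,1)$ is given by a variational problem over divergence-free classical currents and does not depend on the external potential. In particular, the superexponential decay known for linearly coupled models fails at every nonzero charge.

## 1. Model and results

### 1.1 The model

Let $\mathcal F$ be the boson Fock space over $\mathfrak h=L^2(\mathbb R^3\times\{1,2\})$. We write $k$ both for a momentum and for a pair (momentum, polarization). Integrals over pairs include the polarization sum. Inner products are antilinear in the first argument, and $a(f)$ is antilinear in $f$. Put $\omega(k)=|k|$, $H_{\rm f}=d\Gamma(\omega)$, $N=d\Gamma(1)$ and $\phi(f)=a^*(f)+a(f)$.

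For a charge $\mathsf e\in\mathbb R$ and real transverse polarization vectors $\epsilon(k)$, set
$$G_x(k)=\mathsf e\,\frac{\overline{\hat\varphi(k)}}{\sqrt{2\omega(k)}}\,e^{-ik\cdot x}\epsilon(k).$$
As in [11], we assume only
$$\hat\varphi(-k)=\overline{\hat\varphi(k)},\qquad \hat\varphi/\omega,\ \sqrt\omega\,\hat\varphi\in L^2(\mathbb R^3).$$
The infrared condition $\hat\varphi/\omega^{3/2}\in L^2$ is not assumed.

For $\nu$ electrons at $X=(x_1,\dots,x_\nu)$, let $G=(G_{x_1},\dots,G_{x_\nu})$ and
$$H=\tfrac12\Pi^2+\phi(F)+V+H_{\rm f},\qquad \Pi=-i\nabla_X-\phi(G).$$
Without spin, $F=0$. With spin, $F(k)=\frac i2\sum_j\sigma_j\cdot(k\times G_{x_j}(k))$, so that $\phi(F)$ is the Pauli term. If $V$ is permutation symmetric, Fermi or Bose statistics may be imposed.

We assume that $V_+\in L^1_{\rm loc}$ and that $V_-$ is infinitesimally form bounded with respect to $-\Delta$. The field operators above are $H_{\rm f}^{1/2}$-bounded. Hence the form $\mathfrak q$ of $H$ is closed on $\mathcal Q=D((-\Delta+V_++H_{\rm f})^{1/2})$, and its form norm is equivalent to the graph norm $\|\cdot\|_{\mathcal Q}$.

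Throughout, $\psi$ is a normalized ground state, $H\psi=E\psi$ with $E=\inf\sigma(H)$. We assume the binding condition
$$E<\lim_{R\to\infty}\inf\{\mathfrak q[u]:\ u\in\mathcal Q,\ \|u\|=1,\ u=0\text{ on }|X|<R\}.\tag{1}$$
For binding and the existence of ground states of atoms and molecules at arbitrary charge, see [4, 5, 15]. Hypothesis $\mathbb H_m$ of [11] implies (1), by the diamagnetic inequality. It also includes that $V$ is *Kato decomposable*: $V_-$ is in the Kato class and $V_+$ is locally in it.

### 1.2 Previous results

Bach, Fröhlich and Sigal [1] and Griesemer, Lieb and Loss [5] proved $\psi\in D(N^{1/2})$. For one spinless electron, Hiroshima [11] proved under $\mathbb H_m$ that, for every $l$,
$$\psi\in D(N^l),\qquad \|N^l\psi(x)\|\le D_le^{-\delta|x|^{m+1}}.$$
In [11, §1.4] he states the expected property $\psi\in D(e^{\beta N})$ and explains why he cannot prove it. To my knowledge, finiteness of all moments has remained the best bound on the photon-number tail of this model without infrared cutoff. I know of no exponential lower bound on that tail.

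Later work extended the pointwise spatial bounds [7, 17] and proved spatial lower bounds [13]. Matte [17] also treats weights that are functions of the field energy, but these do not control the number of soft photons.

For *linearly* coupled, infrared regular models, $\psi\in D(e^{\beta N})$ for *all* $\beta$. See [2] for the Nelson model, [8] for the spin-boson model, and [12] for the renormalized Nelson model.

### 1.3 New results

Let $L^1_\sigma$ be the space of divergence-free fields in $L^1(\mathbb R^3;\mathbb R^3)$. Let $\mathcal J=L^2([0,\infty);L^1_\sigma)$, with $\|j\|^2=\int_0^\infty\|j_t\|_{L^1}^2dt$. Write $G[f]=\int G_x\cdot f(x)\,dx\in\mathfrak h$, and define
$$U(j)=\int_0^\infty e^{-t\omega}G[j_t]\,dt,\qquad S(j)=\int_0^\infty\!\!\int_0^\infty\langle G[j_s],e^{-|t-s|\omega}G[j_t]\rangle\,ds\,dt,$$
$$\theta=\sup_{0\ne j\in\mathcal J}\frac{\|U(j)\|^2}{\|j\|^2+S(j)},\qquad \beta_c=\tfrac12\log\tfrac1\theta.\tag{2}$$
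These numbers do not depend on $V$. Put $\mu=\mathsf e^2\|\hat\varphi/\omega\|^2_{L^2(\mathbb R^3)}$.

**Theorem A.** Consider one spinless electron, with $V$ Kato decomposable and $\mathsf e\hat\varphi\neq0$.

(a) We have
$$\lim_{n\to\infty}\|1_{\{N\ge n\}}\psi\|^{2/n}=\theta.$$
The same limit holds with $\psi(x)$ in place of $\psi$, for almost every $x$.

(b) $\psi\in D(e^{\beta N})$ for $\beta<\beta_c$, and $\psi\notin D(e^{\beta N})$ for $\beta>\beta_c$. If $0<\beta<\beta_c$ and $0<s<1-\beta/\beta_c$, then
$$\|e^{\beta N}\psi(x)\|\le C_{\beta,s}\|\psi(x)\|^s\quad\text{for a.e. }x.\tag{3}$$

(c) The rate satisfies
$$0<\theta\le\frac{\sqrt{1+\mu}-1}{\sqrt{1+\mu}+1},\qquad\text{that is,}\qquad \operatorname{arsinh}(\mu^{-1/2})\le\beta_c<\infty.$$
For fixed $\varphi$, the ratio $\theta/\mathsf e^2$ has a positive finite limit as $\mathsf e\to0$, and $\theta\to1$ as $|\mathsf e|\to\infty$.

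Under $\mathbb H_m$, (3) and the known spatial decay give $\|e^{\beta N}\psi(x)\|\le De^{-\delta'|x|^{m+1}}$. This contains both main theorems of [11]. Integrating the tail in (a) also gives the growth of the moments:
$$\lim_{l\to\infty}\big(\langle\psi,N^l\psi\rangle/l!\big)^{1/l}=1/(2\beta_c).$$

**Theorem B.** Consider the general model of §1.1, with any $\nu$, spin, statistics and charge. Let $g=|G_0|(1+\omega^{-1})^{1/2}\in\mathfrak h$. There are $C_*,\delta>0$ such that, for all $n\ge0$ and almost all $k_1,\dots,k_n$,
$$\big\|e^{\delta|X|}a(k_1)\cdots a(k_n)\psi\big\|\le C_*^{\,n+1}\sqrt{n!}\,\prod_{i=1}^ng(k_i).\tag{4}$$
Consequently, for every measurable $w\ge1$,
$$C_*^2\int(w-1)g^2\,dk<1\quad\Longrightarrow\quad\|e^{\delta|X|}\Gamma(w)^{1/2}\psi\|<\infty.\tag{5}$$
In particular, $\psi\in D(e^{\delta|X|+\beta N})$ for some $\beta>0$.

By Theorem A, the factor $\sqrt{n!}$ in (4) cannot be replaced by a smaller power of $n!$. We do not decide the endpoint $\beta=\beta_c$, or the exact rate with spin or several electrons.

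Theorem B is proved first. Its consequence (5) controls the soft photons. This reduces Theorem A to a large deviation problem for the current of a Brownian path on a finite time interval. For related large deviations of stochastic currents, see [14].

## 2. Proof of Theorem B

Write $\langle X\rangle=(1+|X|^2)^{1/2}$ and $\|u\|_\delta=\|e^{\delta\langle X\rangle}u\|$. Equations involving $H$ are understood in $\mathcal Q^*$. For a square-integrable $f$ with $3\nu$ components, $\Pi^*f$ denotes the functional $\eta\mapsto\langle\Pi\eta,f\rangle$. In this section, constants $C$ do not depend on $n$ or on photon momenta.

### 2.1 A weighted resolvent bound

The following is an Agmon-type estimate, as in [4].

**Lemma 1.** There is $\delta_0>0$ such that $\|\psi\|_{\delta_0}<\infty$ and the following holds. If $\Omega>0$, $u\in\mathcal Q$ and $(H-E+\Omega)u=f_0+\Pi^*f_1$, then for $0\le\delta\le\delta_0$,
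$$\|u\|_\delta\le C\big[\Omega^{-1}\|f_0\|_\delta+(\Omega^{-1}+\Omega^{-1/2})\|f_1\|_\delta\big].$$

*Proof.* We have $\|\Pi v\|^2\le C((\mathfrak q-E)[v]+\|v\|^2)$. Since $\sup_{t\ge0}\sqrt{1+t}/(t+\Omega)\le\Omega^{-1}+\Omega^{-1/2}$, the spectral theorem gives the case $\delta=0$.

By (1) and IMS localization, $H-E\ge\gamma-C1_{\{|X|\le R\}}$ for some $\gamma,R>0$. Put $\delta_0=\sqrt{\gamma/2}$, $\vartheta=\min(\delta\langle X\rangle,L)$ and $v=e^\vartheta u$. Testing the equation with $e^{2\vartheta}u$ gives
$$(\mathfrak q-E)[v]+\Omega\|v\|^2-\tfrac12\||\nabla\vartheta|v\|^2=\operatorname{Re}\langle v,e^\vartheta f_0\rangle+\operatorname{Re}\langle(\Pi-i\nabla\vartheta)v,e^\vartheta f_1\rangle.$$
The left side is at least $\frac12(\mathfrak q-E)[v]+(\frac\gamma4+\Omega)\|v\|^2-C\|u\|^2$. Cauchy–Schwarz therefore gives
$$(1+\Omega)\|v\|^2\le C\big(\|u\|^2+(1+\Omega)^{-1}\|f_0\|_\delta^2+\|f_1\|_\delta^2\big).$$
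Let $L\to\infty$ and insert the case $\delta=0$. The last display also holds for $u=\psi$, $\Omega=0$ and $f_0=f_1=0$, which gives $\|\psi\|_{\delta_0}<\infty$. ∎

### 2.2 The pull-through formula

We modify the annihilation operator by a gauge function, as in [1, 5, 11], and truncate the gauge function in the manner of Sigal [19]. Put
$$\chi(k)=\sum_{j=1}^\nu\frac{x_j\cdot G_0(k)}{\sqrt{1+|k|^2|x_j|^2}},\qquad b(k)=a(k)-i\chi(k),$$
$$\tilde G(k)=G(k)-\nabla_X\chi(k),\qquad R(k)=-\tfrac i2\Delta_X\chi(k)-F(k)-i\omega(k)\chi(k).$$
For $k\ne0$ these functions of $X$ are bounded together with all their derivatives.

The map $y\mapsto y/\langle y\rangle$ has bounded first and second derivatives, and its derivative at $0$ is the identity. Hence
$$|\tilde G|+\omega|\chi|\le C|G_0|\min(1,\omega|X|),\qquad|\Delta_X\chi|+|F|\le C\omega|G_0|.$$
Since $|G_0|\le g\min(1,\omega^{1/2})$ and $\min(1,t)\le t^{1/2}$, it follows that
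$$|\tilde G|\le C\omega^{1/2}g,\qquad|\tilde G|+|R|+\omega|\chi|\le C\omega g\langle X\rangle^{1/2}.\tag{6}$$

**Lemma 2.** Let $u\in\mathcal Q$, $f_0,f_1\in D(H_{\rm f}^{1/2})$ and $Hu=f_0+\Pi^*f_1$. For almost every $k$, we have $b(k)u\in\mathcal Q$ and, suppressing $k$,
$$(H+\omega)bu=bf_0-\tilde G\cdot f_1+Ru+\Pi^*(bf_1+\tilde Gu).\tag{7}$$

*Proof.* Put $v=a(k)u$. For almost every $k$, the vectors $v$, $a(k)f_0$ and $a(k)f_1$ are square integrable, because $\int\omega\|a(k)f\|^2dk=\|H_{\rm f}^{1/2}f\|^2$. By Fubini, each fixed-photon-number component of $v$ lies in $\mathcal Q$.

Let $\mathcal Q_{\rm fin}$ consist of the vectors in $\mathcal Q$ with bounded photon number. Since $H$ changes the photon number by at most two, $\mathfrak q(\eta,v)$ is defined for $\eta\in\mathcal Q_{\rm fin}$.

Test the equation for $u$ with $a^*(h)\eta$, where $h$ is bounded and compactly supported. Use $[a(k),\Pi]=-G(k)$, $[a(k),\phi(F)]=F(k)$, $[a(k),H_{\rm f}]=\omega a(k)$ and $\operatorname{div}_XG=0$. Since $h$ is arbitrary, for almost every $k$ we get
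$$\mathfrak q(\eta,v)+\omega\langle\eta,v\rangle=\langle\eta,a(k)f_0-G\cdot f_1-Fu\rangle+\langle\Pi\eta,a(k)f_1+Gu\rangle.\tag{8}$$
By separability, the exceptional set can be chosen independently of $\eta\in\mathcal Q_{\rm fin}$. In particular, $|\mathfrak q(\eta,v)|\le C_k\|\eta\|_{\mathcal Q}$.

To see that $v\in\mathcal Q$, put $Z=(1-N/L)_+$, $A=\phi(G)$ and $Y=\frac12A^2+\phi(F)$. Then
$$\mathfrak q[Zv]=\mathfrak q(Z^2v,v)-\langle-i\nabla Zv,[A,Z]v\rangle+\langle Zv,[Y,Z]v\rangle.$$
The operators $A$ and $Y$ are $(N+1)$-bounded and change $N$ by at most two. The cutoff $Z$ is $1/L$-Lipschitz in $N$ and vanishes for $N\ge L$. So both commutators are bounded uniformly in $L\ge1$. This gives $\|Zv\|_{\mathcal Q}^2\le C_k(1+\|Zv\|_{\mathcal Q})$, and letting $L\to\infty$ shows $v\in\mathcal Q$. Thus (8) extends to all $\eta\in\mathcal Q$.

Finally, the Leibniz rule gives
$$H\chi u=\chi f_0+i\nabla\chi\cdot f_1+\tfrac12(\Delta\chi)u+\Pi^*(\chi f_1-i(\nabla\chi)u).$$
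Add $\omega\chi u$ to both sides, multiply by $-i$, and add (8). This is (7). ∎

### 2.3 Induction with decreasing weights

Fix $n\ge1$. A subscript $i$ denotes evaluation at $k_i$. For $I\subset\{1,\dots,n\}$ put
$$v_I=\prod_{i\in I}b(k_i)\psi,\qquad\Omega_I=\sum_{i\in I}\omega_i,\qquad g_I=\prod_{i\in I}g_i.$$
The operators $b(k_i)$ commute with each other and with all $\tilde G_j$ and $R_j$. By Lemma 2 and induction, for almost all $k_1,\dots,k_n$ we have $v_I\in\mathcal Q$ and
$$(H-E+\Omega_I)v_I=\sum_{i\in I}(\Pi^*\tilde G_i+R_i)v_{I\setminus\{i\}}-\sum_{\substack{i,j\in I\\ i<j}}\tilde G_i\cdot\tilde G_j\,v_{I\setminus\{i,j\}}.$$

Put $\delta_l=\delta_0(1-\frac l{2n})$ for $0\le l\le n$. Then
$$\|\langle X\rangle^{1/2}u\|_{\delta_l}\le C\sqrt n\,\|u\|_{\delta_{l-1}}.\tag{9}$$
Apply Lemma 1. Use the first bound in (6) for the $\Omega_I^{-1/2}$ term and for the double sum. Use the second bound in (6), together with (9), for the remaining terms. With $y_I=\|v_I\|_{\delta_{|I|}}$, we obtain for $I\neq\emptyset$
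$$y_I\le C\sum_{i\in I}\Big(\sqrt n\,\frac{\omega_i}{\Omega_I}+\sqrt{\frac{\omega_i}{\Omega_I}}\Big)g_i\,y_{I\setminus\{i\}}+C\sum_{\substack{i,j\in I\\ i<j}}\frac{\sqrt{\omega_i\omega_j}}{\Omega_I}g_ig_j\,y_{I\setminus\{i,j\}}.$$
Here $\sum_i\omega_i/\Omega_I=1$ and $\sum_i\sqrt{\omega_i/\Omega_I}\le\sqrt n$. Choose $C_1$ with $2CC_1+C\le C_1^2$. Induction on $|I|$ then gives
$$y_I\le\|\psi\|_{\delta_0}(C_1\sqrt n)^{|I|}g_I.$$

Now expand
$$a(k_1)\cdots a(k_n)\psi=\sum_I\Big(\prod_{j\notin I}i\chi_j\Big)v_I.$$
By (6) and (9), each of the $2^n$ terms has $\|\cdot\|_{\delta_0/2}$-norm at most $\|\psi\|_{\delta_0}(C\sqrt n)^n\prod_ig_i$. Since $n^n\le e^nn!$, this proves (4) with $\delta=\delta_0/2$.

Expanding $\prod_i(1+(w(k_i)-1))$ in each photon-number sector gives
$$\|\Gamma(w)^{1/2}\Phi\|^2=\sum_{n\ge0}\frac1{n!}\int\prod_{i=1}^n(w(k_i)-1)\,\|a(k_1)\cdots a(k_n)\Phi\|^2\,dk_1\cdots dk_n.$$
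For $\Phi=e^{\delta|X|}\psi$, (4) bounds this by a geometric series, which proves (5). The choice $w=e^{2\beta}$ with small $\beta>0$ gives the last assertion of Theorem B. ∎

## 3. The variational problem

From now on we assume the hypotheses of Theorem A.

Let $\iota_t:\mathfrak h\to\hat{\mathfrak h}$, $t\in\mathbb R$, be Nelson's strongly continuous family of isometries, with $\iota_s^*\iota_t=e^{-|t-s|\omega}$. Put $K(j)=\int\iota_tG[j_t]\,dt$. Then $S(j)=\|K(j)\|^2$ and $U(j)=\iota_0^*K(j)$.

For unit vectors $v,v'\in\mathbb R^3$,
$$|\langle\iota_sG_x\cdot v,\iota_tG_y\cdot v'\rangle|\le\kappa(t-s),\qquad\|e^{-t\omega}G_x\cdot v\|^2\le\kappa(2t),\tag{10}$$
where $s,t\geq0$ and
$$\kappa(t)=\mathsf e^2\int_{\mathbb R^3}\frac{|\hat\varphi|^2}{2\omega}e^{-|t|\omega}dk,\qquad\int_{\mathbb R}\kappa=\mu.$$
Young's inequality gives $\|U(j)\|^2\le S(j)\le\mu\|j\|^2$.

### 3.1 Proof of Theorem A(c)

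For the upper bound we may assume, by continuity, that $j$ has compact support in time. Put
$$u_t=\int_t^\infty e^{-(s-t)\omega}G[j_s]\,ds,\qquad D=2\int_0^\infty\|\omega^{1/2}u_t\|^2dt.$$
Then $S(j)=2\operatorname{Re}\int\langle G[j_t],u_t\rangle dt$ and $\dot u_t=\omega u_t-G[j_t]$. Integrating $\frac d{dt}\|u_t\|^2$ gives $\|U(j)\|^2=S(j)-D$.

Let $b=(\sqrt{1+\mu}-1)/2$, so that $4b(1+b)=\mu$. Since $\|\omega^{-1/2}G[f]\|^2\le\frac\mu2\|f\|_{L^1}^2$,
$$S(j)\le\sqrt{\mu D}\,\|j\|\le b\|j\|^2+(1+b)D.$$
Substituting $D=S(j)-\|U(j)\|^2$ gives $\theta\le b/(1+b)$, as claimed.

Next let $f=\operatorname{curl}(ve^{-|x|^2})$ with $v\ne0$. Its Fourier transform is transverse and nonzero almost everywhere, so $G[f]\ne0$. For $j=f1_{[0,\tau]}$ we have $U(j)\ne0$, and therefore $\theta>0$.

For this $j$, also $\|U(j)\|^2/S(j)\to1$ as $\tau\to0$. Both $\|U\|^2$ and $S$ are proportional to $\mathsf e^2$, and $S\le\mu\|j\|^2$. The two limits in (c) now follow from (2). ∎

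### 3.2 Currents on a finite time interval

Let $\mathcal M_T$ be the set of finite $\mathbb R^3$-valued Borel measures $J$ on $[0,T]\times\mathbb R^3$ such that the time marginal of the total variation $|J|$ has a density $m_J\in L^2(0,T)$. Put
$$\|J\|=\|m_J\|_{L^2},\qquad K(J)=\int\iota_tG_x\cdot dJ,\qquad U(J)=\iota_0^*K(J),\qquad U'(J)=\iota_T^*K(J).$$
The mass of $|J|$ is at most $\sqrt T\|J\|$. By (10), $\|K(J)\|^2\le\mu\|J\|^2$.

For $\xi\in C_c^\infty(\mathbb R\times\mathbb R^3)$, define
$$d_\xi(J)=\sup_{y\in\mathbb R^3}\Big|\int\nabla_x\xi(t,x-y)\cdot dJ(t,x)\Big|.$$
Call $J$ *solenoidal* if $d_\xi(J)=0$ for all $\xi$.

**Lemma 3.** There are numbers $\varepsilon_T\ge0$, tending to $0$ as $T\to\infty$, such that every solenoidal $J\in\mathcal M_T$ satisfies
$$\|U(J)\|^2+\|U'(J)\|^2\le\theta\big(\|J\|^2+\|K(J)\|^2\big)+\varepsilon_T\|J\|^2.$$

*Proof.* Convolve $J$ with a smooth approximate identity supported in positive times. This gives $j^{(n)}\in\mathcal J$ with $\|j^{(n)}\|\le\|J\|$ and $K(j^{(n)})\to K(J)$. Hence
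$$\|U(J)\|^2\le\theta(\|J\|^2+\|K(J)\|^2).$$
The reflection $t\mapsto T-t$ gives the same bound for $U'(J)$.

For $\tau\in[T/3,2T/3]$, split $J$ into its restrictions $J^-$ and $J^+$ to $t<\tau$ and $t\ge\tau$. Both are solenoidal, as one sees by approximating the indicators with smooth functions of $t$. Also $\|J^-\|^2+\|J^+\|^2=\|J\|^2$.

By (10), both $\|U(J^+)\|^2$ and $\|U'(J^-)\|^2$ are at most $\|J\|^2\int_{T/3}^\infty\kappa(2t)dt$. Thus, uniformly in $J$ and $\tau$,
$$\|U(J)\|^2+\|U'(J)\|^2\le\theta\big(\|J\|^2+\|K(J^-)\|^2+\|K(J^+)\|^2\big)+o(1)\|J\|^2.$$
By (10) and Young's inequality, the average over $\tau$ of $|\langle K(J^-),K(J^+)\rangle|$ is at most
$$\|J\|^2\int_0^\infty\kappa(t)\min(1,3t/T)\,dt=o(1)\|J\|^2.$$
Averaging the previous inequality over $\tau$ proves the lemma. ∎

The next lemma passes from solenoidal currents to all currents. Its proof is a concentration-compactness argument in the sense of Lions [16].

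**Lemma 4.** Fix $T$ and let
$$Q(J)=\iint dJ(s,x)\cdot\mathcal K(s,t,x-y)\,dJ(t,y),$$
where $\mathcal K$ is a continuous real matrix kernel that tends to $0$ at spatial infinity, uniformly in $s,t\in[0,T]$. Suppose that $\lambda_0\ge0$ and $Q(J)\le\lambda_0\|J\|^2$ for all solenoidal $J\in\mathcal M_T$. Then for each $\lambda_1>\lambda_0$ there are $C$ and $\xi_1,\dots,\xi_L$ such that
$$Q(J)\le\lambda_1\|J\|^2+C\sum_{l=1}^Ld_{\xi_l}(J)^2\qquad\text{for all }J\in\mathcal M_T.$$

*Proof.* Call a sequence $(J_n)$ *admissible* if $\|J_n\|\le1$ and $d_\xi(J_n)\to0$ for every $\xi$. Let $\Lambda<\infty$ be the supremum of $\limsup Q(J_n)$ over admissible sequences.

Suppose the conclusion fails. Choose a sequence $(\xi_l)$ that is dense in $C_c^\infty$ for the norm $\|\nabla_x\xi\|_\infty$. There are $J_n$ with $\|J_n\|=1$ and $Q(J_n)>\lambda_1+n\sum_{l\le n}d_{\xi_l}(J_n)^2$. They form an admissible sequence, so $\Lambda\ge\lambda_1>\lambda_0$.

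*Non-vanishing.* Let $0<\eta<\Lambda/2$, and take an admissible sequence with $Q(J_n)\ge\Lambda-\eta$. Choose $R$ with $T\sup_{s,t,|x|\ge R}|\mathcal K|\le\Lambda/4$. Then
$$\Lambda/2\le Q(J_n)\le\Lambda/4+\sqrt T\|\mathcal K\|_\infty\sup_y|J_n|\big([0,T]\times B(y,R)\big).$$
Spatial translations preserve $Q$, $\|\cdot\|$ and each $d_\xi$. So we may assume $|J_n|(\{|x|\le R\})\ge c$, where $c>0$ does not depend on $\eta$.

*Splitting.* Pass to a subsequence along which $J_n\to J$ and $|J_n|\to\varpi$ vaguely. Choose $R_n\to\infty$ so slowly that $|J_n|(\{|x|\le3R_n\})$ converges to the mass of $\varpi$. Then
$$|J_n|(\{R_n\le|x|\le3R_n\})\to0.\tag{11}$$
Put $J_n'=1_{\{|x|\le2R_n\}}J_n$ and $J_n''=J_n-J_n'$. Since $m_{J_n}=m_{J_n'}+m_{J_n''}$, we have $\|J_n'\|^2+\|J_n''\|^2\le1$. Along a further subsequence, $\|J_n'\|^2\to a\ge c^2/T$. By (11) and the decay of $\mathcal K$,
$$Q(J_n)=Q(J_n')+Q(J_n'')+o(1).$$

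*The inner part.* The measures $|J_n'|$ converge vaguely to $\varpi$, and their masses converge to that of $\varpi$. They are therefore tight, and $Q(J_n')\to Q(J)$. The limit $J$ is solenoidal. Since $|J|\le\varpi$, weak lower semicontinuity of the $L^2$ norm gives $J\in\mathcal M_T$ and $\|J\|^2\le a$. Hence $\lim Q(J_n')\le\lambda_0a$.

*The outer part.* For large $n$, any translate of $\operatorname{supp}\xi$ that meets both $\{|x|\le2R_n\}$ and its complement lies in the annulus in (11). So $d_\xi(J_n'')\to0$. By homogeneity, $\limsup Q(J_n'')\le\Lambda(1-a)$.

Altogether $\Lambda-\eta\le\lambda_0a+\Lambda(1-a)$, so $(\Lambda-\lambda_0)c^2/T\le\eta$. This is false for small $\eta$. ∎

## 4. The upper bound

### 4.1 Results used

Let $B$ be a standard Brownian motion in $\mathbb R^3$. We write $\mathbb E_x$ for expectations with $X_t=x+B_t$. Define
$$K_T=\int_0^T\iota_tG_{X_t}\cdot dX_t,\qquad U_T=\iota_0^*K_T,\qquad U_T'=\iota_T^*K_T,$$
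$$W_T=\Gamma(\iota_0)^*e^{-i\phi(K_T)}\Gamma(\iota_T).$$
The Itô and Stratonovich integrals agree because $\operatorname{div}G=0$. We use four published results.

**(F1) Feynman–Kac formula** ([9]; for our potentials, [7] and [18, Theorem 1.1, Corollary 1.4]). For $\Phi\in L^2(\mathbb R^3;\mathcal F)$, $T>0$ and almost every $x$,
$$(e^{-TH}\Phi)(x)=\mathbb E_x\big[e^{-\int_0^TV(X_t)dt}\,W_T\Phi(X_T)\big].$$

**(F2) Positivity** ([10]; see also [17, §10] and [18, Remark 1.5]). The semigroup is positivity improving in a Gaussian representation of $\mathcal F$ in which the vacuum is the constant $1$. Hence the ground state is unique. With a suitable choice of phase, its vacuum component satisfies $\psi^{(0)}(x)>0$ almost everywhere.

**(F3) Schrödinger semigroups** ([20, Theorem B.1.1]). For $c,T>0$ and $1\le q\le\infty$, the map $f\mapsto\mathbb E_x[e^{-c\int_0^TV(X_t)dt}f(X_T)]$ is bounded from $L^q$ to $L^\infty$. With (F1) and $\|W_T\|\le1$, this shows that $\|\psi(x)\|$ is essentially bounded.

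**(F4) Boué–Dupuis formula** ([3]). For a bounded Borel functional $f$ of the path on $[0,T]$,
$$\log\mathbb E\,e^{f(B)}=\sup_v\mathbb E\Big[f\Big(B+\int_0^\cdot v_t\,dt\Big)-\frac12\int_0^T|v_t|^2dt\Big],$$
where $v$ ranges over progressively measurable processes with $\mathbb E\int_0^T|v_t|^2dt<\infty$.

Let $\mathcal E(z)=\bigoplus_nz^{\otimes n}/\sqrt{n!}$ be the exponential vector of $z\in\mathfrak h$. The Weyl relations give
$$\langle\mathcal E(z),W_T\mathcal E(h)\rangle=\exp\big(-\tfrac12\|K_T\|^2-i\langle z,U_T\rangle-i\langle U_T',h\rangle+\langle z,e^{-T\omega}h\rangle\big).\tag{12}$$

### 4.2 Two estimates

The first estimate uses a weighted form of the factorization of $W_T$ in [6].

**Lemma 5.** Let $r\ge1$, $0<d<1$, $\rho=r/(1-d)$ and $w=1+rd^{-2}e^{-2T\omega}$. For $\Phi\in D(\Gamma(w)^{1/2})$,
$$\|r^{N/2}W_T\Phi\|\le\exp\Big(\tfrac12\big[\rho\|U_T\|^2+\rho\|U_T'\|^2-\|K_T\|^2\big]\Big)\|\Gamma(w)^{1/2}\Phi\|.$$

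*Proof.* The map $\mathcal E(h)\mapsto\mathcal E(\sqrt d\,h)\otimes\mathcal E(\sqrt{1-d}\,h)$ extends to an isometry. Pairing the second factor with $\mathcal E(f/\sqrt{1-d})$ gives an operator $L_f$ with
$$L_f\mathcal E(h)=e^{\langle f,h\rangle}\mathcal E(\sqrt d\,h),\qquad\|L_f\|\le e^{\|f\|^2/(2(1-d))}.$$
The function $\zeta=d^{-1}\sqrt r\,e^{-T\omega}w^{-1/2}$ takes values in $[0,1]$, so $\|\Gamma(\zeta)\|\le1$. Comparing matrix elements between exponential vectors by means of (12), we find
$$W_T\Gamma(w^{-1/2})=e^{-\|K_T\|^2/2}\,r^{-N/2}\,L_{-i\sqrt rU_T}^*\,\Gamma(\zeta)\,L_{iw^{-1/2}U_T'}.$$
The bound follows, since $\|w^{-1/2}U_T'\|^2\le r\|U_T'\|^2$. ∎

**Lemma 6.** Let $p,\rho>0$ satisfy $\rho\theta\le1$ and $p\rho(\theta+\varepsilon_T)<1$. For $K\in\hat{\mathfrak h}$ put
$$\hat Q(K)=p\big(\rho\|\iota_0^*K\|^2+\rho\|\iota_T^*K\|^2-\|K\|^2\big).$$
Then $\sup_x\mathbb E_xe^{\hat Q(K_T)/2}<\infty$.

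*Proof.* The form $Q(J)=\hat Q(K(J))$ has the kernel
$$\mathcal K_{ab}(s,t,x-y)=p\big\langle G_{x,a},(\rho e^{-(s+t)\omega}+\rho e^{-(2T-s-t)\omega}-e^{-|t-s|\omega})G_{y,b}\big\rangle.$$
It is real because $|\hat\varphi|$ is even. As $s,t$ vary, these are Fourier transforms of a compact family in $L^1$, so they vanish uniformly at infinity. By Lemma 3, $Q(J)\le p\rho(\theta+\varepsilon_T)\|J\|^2$ for solenoidal $J$. Lemma 4 therefore applies with some $\lambda_1<1$.

Let $v$ be a drift as in (F4). Put $X_t=x+B_t+\int_0^tv_s\,ds$ and $J^v=v_t\,\delta_{X_t}(dy)\,dt$, so that $\|J^v\|^2=\int_0^T|v_t|^2dt$. The law of $X$ is absolutely continuous with respect to Wiener measure. The functional $K_T$ evaluated on $X$ is thus the stochastic integral along $X$:
$$K_T(X)=K(J^v)+M,\qquad M=\int_0^T\iota_tG_{X_t}\cdot dB_t,\qquad\mathbb E\|M\|^2=T\|G_0\|^2.$$

For $\xi\in C_c^\infty$, Itô's formula gives
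$$\int\nabla\xi(t,\cdot-y)\cdot dJ^v=\big[\xi(t,X_t-y)\big]_0^T-\int_0^T(\partial_t+\tfrac12\Delta)\xi(t,X_t-y)\,dt-\int_0^T\nabla\xi(t,X_t-y)\cdot dB_t.$$
Regard this as an identity in the Sobolev space $H^2(\mathbb R^3_y)$. Its norm is translation invariant and controls the supremum norm. The Itô isometry therefore gives $\mathbb E\,d_\xi(J^v)^2\le C_{\xi,T}$, uniformly in $x$ and $v$.

Since $\lambda_1<1$ and $\|K(J^v)\|\le\sqrt\mu\|J^v\|$, we can absorb the cross terms with $M$. Lemma 4 gives
$$\hat Q(K_T(X))_+\le\int_0^T|v_t|^2dt+C\Big(\|M\|^2+\sum_ld_{\xi_l}(J^v)^2\Big).$$
Apply (F4) to $f=\frac12\min(\hat Q(K_T)_+,n)$. The resulting bound does not depend on $n$ or $x$. Monotone convergence finishes the proof. ∎

### 4.3 Proof of the upper bounds in Theorem A

Let $1<r<1/\theta$. Choose $d\in(0,1)$ and $p\in(1,2)$ such that $p\rho\theta<1$, where $\rho=r/(1-d)$. Let $p'$ be the conjugate exponent and put $m=p'/2>1$.

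Let $w$ be as in Lemma 5. By dominated convergence, $\int(w^m-1)g^2\to0$ as $T\to\infty$. Fix $T$ so large that (5) applies to $w^m$ and $p\rho(\theta+\varepsilon_T)<1$.

By Jensen's inequality,
$$h(y):=\|\Gamma(w)^{1/2}\psi(y)\|^{p'}\le\|\psi(y)\|^{2m-2}\,\|\Gamma(w^m)^{1/2}\psi(y)\|^2.$$
Hence $h\in L^1(\mathbb R^3)$. Apply (F1) to $\psi=e^{TE}e^{-TH}\psi$. Lemma 5 and Hölder's inequality give
$$\|r^{N/2}\psi(x)\|\le e^{TE}\Big(\mathbb E_xe^{\hat Q(K_T)/2}\Big)^{1/p}\Big(\mathbb E_x\big[e^{-p'\int_0^TV(X_t)dt}h(X_T)\big]\Big)^{1/p'}.$$
The right side is bounded by Lemma 6 and (F3). This also justifies moving the closed operator $r^{N/2}$ inside the expectation. We have shown
$$\operatorname*{ess\,sup}_x\|e^{\beta N}\psi(x)\|<\infty\qquad\text{for every }\beta<\beta_c.\tag{13}$$

Hölder's inequality for the spectral measure of $N$ gives
$$\|e^{\beta N}\Phi\|\le\|\Phi\|^s\,\|e^{\beta N/(1-s)}\Phi\|^{1-s},$$
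so (13) implies (3). The right side of (3) is square integrable, by Hölder's inequality and $\|\psi\|_{\delta_0}<\infty$. Thus $\psi\in D(e^{\beta N})$ for all $\beta<\beta_c$. Chebyshev's inequality shows that both upper limits in Theorem A(a) are at most $\theta$.

## 5. The lower bound

The idea is to force the electron to run around closed loops at a speed of order $\lambda$. This has probability $e^{-O(\lambda^2)}$ and produces of order $\lambda^2$ photons. A positivity property ensures that other paths cannot cancel this contribution.

### 5.1 A positive transform of the ground state

Let $\mathfrak r$ be the closed real span of the components of $e^{-t\omega}G_x$, for $t\ge0$ and $x\in\mathbb R^3$. The inner product is real on $\mathfrak r$, since $|\hat\varphi|$ is even. This space is invariant under $e^{-t\omega}$. It contains $U(j)$ and, almost surely, $U_T$ and $U_T'$.

For $z\in\mathfrak r$ put $\Psi(x,z)=\langle\mathcal E(-iz),\psi(x)\rangle$. By (F1) and (12), for almost every $x$, all $T\in\mathbb N$ and all $z\in\mathfrak r$,
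$$\Psi(x,z)=e^{TE}\,\mathbb E_x\Big[e^{-\int_0^TV(X_t)dt-\frac12\|K_T\|^2+\langle z,U_T\rangle}\,\Psi(X_T,e^{-T\omega}z-U_T')\Big].\tag{14}$$

**Lemma 7.** There is a measurable function $\ell\ge0$, finite almost everywhere, such that for almost every $x$ and all $z\in\mathfrak r$,
$$\Psi(x,z)\ge e^{-\ell(x)(1+\|z\|)}.$$

*Proof.* Let $f=\psi^{(0)}/\|\psi^{(0)}\|^2$. By (F2), the vectors $\Phi_T=e^{-T(H-E)}(f\otimes\mathcal E(0))$ converge to $\psi$. Along a sequence $T\to\infty$, we have $\Phi_T(x)\to\psi(x)$ in $\mathcal F$ for almost every $x$. By (F1) and (12),
$$\langle\mathcal E(-iz),\Phi_T(x)\rangle=e^{TE}\,\mathbb E_x\big[e^{-\int_0^TV(X_t)dt-\frac12\|K_T\|^2}f(X_T)\,e^{\langle z,U_T\rangle}\big].$$
As a function of $z\in\mathfrak r$, this is the Laplace transform of a positive measure. Apply Hölder's inequality and pass to the limit. We obtain $\Psi\ge0$ and, for $s=\|z\|>0$,
$$\Psi(x,0)^{1+s}\le\Psi(x,z)\,\Psi(x,-z/s)^s.$$
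The claim follows from $\Psi(x,0)=\psi^{(0)}(x)>0$ and $\Psi(x,-z/s)\le e^{1/2}\|\psi(x)\|$. ∎

### 5.2 Approximating currents by fast loops

The approximation of solenoidal fields by curves goes back to Smirnov [21]. We give a direct proof of the version we need.

**Lemma 8.** Let $j\in\mathcal J$ be a step function supported in $[t_0,T]$, with $t_0>0$. Let $x\in\mathbb R^3$ and $\varepsilon>0$. There are Lipschitz paths $\gamma_\lambda:[0,T]\to\mathbb R^3$, $\lambda\ge1$, all contained in one bounded set and equal to $x$ on $[0,t_0]\cup\{T\}$, such that
$$\int_0^T|\dot\gamma_\lambda|^2dt\le\lambda^2\|j\|^2,\qquad\limsup_{\lambda\to\infty}\Big\|\frac1\lambda\int_0^T\iota_tG_{\gamma_\lambda(t)}\cdot\dot\gamma_\lambda(t)\,dt-K(j)\Big\|\le\varepsilon.$$

*Proof.* Write $|c|$ for the length of a polygonal path $c$. For a polygonal loop $c$ based at $x$, put $G[c]=\oint_cG_y\cdot dy$. Let $\mathcal L$ be the closure in $\mathfrak h$ of
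$$\{sG[c]:\ s\ge0,\ s|c|\le1\}.$$
This set contains $0$. It is convex: approximate the coefficients of a convex combination from below by rationals, and concatenate copies of the loops.

We claim that $G[f]\in\mathcal L$ whenever $f\in L^1_\sigma$ and $\|f\|_{L^1}\le1$. Otherwise, the Hahn–Banach theorem gives $h\in\mathfrak h$ such that the bounded continuous field $\alpha(y)=\operatorname{Re}\langle h,G_y\rangle$ satisfies
$$\oint_c\alpha\le|c|\quad\text{for all loops }c\text{ based at }x,\qquad\int\alpha\cdot f>1.$$
Define $u(y)=\sup_c(\int_c\alpha-|c|)$, over polygonal paths from $x$ to $y$. Closing the path with a segment shows that $u(y)$ is finite. Appending a segment gives
$$u(y')\ge u(y)+\int_{[y,y']}\alpha-|y'-y|.$$
Hence $u$ is Lipschitz and $|\alpha-\nabla u|\le1$ almost everywhere.

Cutting off at large distances and mollifying, we can approximate $\nabla u$ boundedly and almost everywhere by gradients of test functions. So $\int\nabla u\cdot f=0$. It follows that $\int\alpha\cdot f\le1$, a contradiction. This proves the claim.

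Now let $I$ be one of the intervals on which $j_t$ has a constant value $f$. By the claim, there are $s$ and $c$ with $s|c|\le\|f\|_{L^1}$ and $\|sG[c]-G[f]\|\le\varepsilon/T$. During $I$, let $\gamma_\lambda$ traverse $c$ exactly $\lfloor\lambda s|I|\rfloor$ times at constant speed. Outside these intervals, let it rest at $x$.

The speed on $I$ is at most $\lambda\|f\|_{L^1}$, which gives the first bound. The map $(t,y)\mapsto\iota_tG_y$ is uniformly continuous on compact sets, so
$$\frac1\lambda\int_I\iota_tG_{\gamma_\lambda(t)}\cdot\dot\gamma_\lambda(t)\,dt\longrightarrow\int_I\iota_t\,sG[c]\,dt.$$
Summing over the intervals gives the second bound. ∎

**Lemma 9.** For almost every $x$, all $z\in\mathfrak r$ and all $j\in\mathcal J$,
$$\liminf_{\lambda\to\infty}\lambda^{-2}\log\Psi(x,\lambda z)\ge\langle z,U(j)\rangle-\tfrac12\big(\|j\|^2+S(j)\big).$$

*Proof.* Fix $x$ for which (14) holds. The right side is continuous in $j$, so we may take $j$ as in Lemma 8, with $T\in\mathbb N$. Fix $\varepsilon\in(0,1)$ and the corresponding paths $\gamma_\lambda$.

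By the Cameron–Martin theorem, we may evaluate (14) along $X=\gamma_\lambda+B$ if we insert the factor
$$\exp\Big(-\int_0^T\dot\gamma_\lambda\cdot dB-\frac12\int_0^T|\dot\gamma_\lambda|^2dt\Big).$$
The integrand is positive by Lemma 7. Restricting the expectation to any event therefore gives a lower bound.

The event $\mathcal A=\{\sup_{t\le T}|B_t|\le\varepsilon\}$ has positive probability. On it, $X$ stays in a ball that does not depend on $\lambda$. Let $V_0$ be $V_+$ times the indicator of that ball. Each of the following four families of random variables, indexed by $\lambda$, is tight:
$$\ell(X_T),\qquad\Big\|\int_0^T\iota_tG_{X_t}\cdot dB_t\Big\|,\qquad\frac1\lambda\Big|\int_0^T\dot\gamma_\lambda\cdot dB\Big|,\qquad\int_0^TV_0(X_t)\,dt.$$
The first equals $\ell(x+B_T)$ for every $\lambda$. The second and third have bounded second moments. The fourth has bounded expectation. Indeed, on $[0,t_0]$ we have $X=x+B$, and $V_0$ is in the Kato class. For $t\ge t_0$, we have $\mathbb EV_0(X_t)\le(2\pi t_0)^{-3/2}\|V_0\|_{L^1}$.

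So there are a number $L$, independent of $\lambda$, and events $\mathcal A_\lambda\subset\mathcal A$ with $\mathbb P(\mathcal A_\lambda)\ge\mathbb P(\mathcal A)/2$ on which all four variables are at most $L$.

The map $y\mapsto G_y$ is Lipschitz, because $\|\omega G_0\|<\infty$. Hence, on $\mathcal A_\lambda$ and for large $\lambda$,
$$\|K_T(X)-\lambda K(j)\|\le C\varepsilon\lambda+L,$$
with $C$ independent of $\varepsilon$ and $\lambda$. In particular $\|U_T'\|=O(\lambda)$. By Lemma 7, the last factor in (14), with $\lambda z$ in place of $z$, is then at least $e^{-O(\lambda)}$.

Restricting the expectation to $\mathcal A_\lambda$ gives
$$\log\Psi(x,\lambda z)\ge\lambda^2\Big(\langle z,U(j)\rangle-\tfrac12S(j)-\tfrac12\|j\|^2-C'\varepsilon\Big)-O(\lambda),$$
with $C'$ independent of $\varepsilon$. Let $\lambda\to\infty$ and then $\varepsilon\to0$. ∎

### 5.3 Completion of the proof of Theorem A

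For $j$ with $U(j)\ne0$, apply Lemma 9 with $z=U(j)/\|U(j)\|$ and optimize over scalar multiples of $j$. The resulting lower bound is
$$\frac{\|U(j)\|^2}{2(\|j\|^2+S(j))}.$$
For unit vectors $z$ we have $\Psi(x,\lambda z)\le\sum_n\lambda^n\|\psi^{(n)}(x)\|/\sqrt{n!}$. By the definition (2) of $\theta$, for almost every $x$,
$$\sum_{n\ge0}\frac{\lambda^n}{\sqrt{n!}}\|\psi^{(n)}(x)\|\ge e^{\theta\lambda^2/2-o(\lambda^2)}\qquad(\lambda\to\infty).$$

Fix such an $x$ at which the bounds (13) also hold for all $\beta<\beta_c$. Write $\|\psi^{(n)}(x)\|=c_n\theta^{n/2}$. Put $t=\theta\lambda^2$, and let $\pi_t(n)=e^{-t}t^n/n!$ be the Poisson distribution. Then
$$\sum_nc_n\sqrt{\pi_t(n)}\ge e^{-o(t)},\qquad c_n\le C_\eta e^{\eta n}\quad\text{for every }\eta>0.$$

Fix $\varepsilon\in(0,1)$. Two applications of Cauchy–Schwarz give
$$\sum_{|n-t|>\varepsilon t}c_n\sqrt{\pi_t(n)}\le C_\eta'\Big(e^{t(e^{8\eta}-1)}\,\pi_t(\{|n-t|>\varepsilon t\})\Big)^{1/4}.$$
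By the Chernoff bound for the Poisson distribution, this is exponentially small in $t$ when $\eta$ is small. Therefore
$$\max_{|n-t|\le\varepsilon t}c_n\ge e^{-o(t)}.$$

Given $n_0$, take $t=n_0/(1-\varepsilon)$. We obtain an $n$ with $n_0\le n\le\frac{1+\varepsilon}{1-\varepsilon}n_0$ and $\|\psi^{(n)}(x)\|^2\ge\theta^ne^{-o(n_0)}$. Letting $n_0\to\infty$ and then $\varepsilon\to0$ gives
$$\liminf_{n\to\infty}\|1_{\{N\ge n\}}\psi(x)\|^{2/n}\ge\theta.$$

For $0<\theta'<\theta$, Fatou's lemma now yields $(\theta')^{-n}\|1_{\{N\ge n\}}\psi\|^2\to\infty$. Together with §4.3, this proves (a). It also excludes $\psi\in D(e^{\beta N})$ for $\beta>\beta_c$, which completes (b). ∎
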